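\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\UT}{UT}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Short relations in iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relations satisfied by random elements of $W_n$, the Sylow $2$-subgroup of the symmetric group of degree $2^n$. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag conjectured that no word of length $2^m$ is more likely to be satisfied in $W_n$ than the power $a^{2^m}$. We disprove this: for every large $m$, a single word in two letters does better than the power for all $n>m$. The proof constructs a word of length at most $2^{0.49n}$ which almost all pairs in $W_n$ satisfy. It follows that a random Cayley graph of $W_n$ on two or more generators has girth at most $(\log_2|W_n|)^{0.49}$, where the previous exponent was $0.7729\ldots$. We also show that the power word is extremal in a related deterministic problem: it is a shortest law of every unitriangular group over $\F_2$.
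\end{abstract}

\section{Introduction}

In this paper we construct short words which are very likely to take the value $1$ on random automorphisms of a binary tree. The problem comes from the work of Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV} on the girth of random Cayley graphs, where these automorphism groups are the main example among $p$-groups. The short relations found there are powers of a single generator, and the authors conjectured that powers are the easiest words to satisfy.

We will show that this conjecture is false, and that it cannot be repaired by allowing the power to be longer by a constant factor. Two random automorphisms satisfy a relation which is exponentially shorter than the order of either of them. It is even exponentially shorter than the cycle of either of them through a typical leaf.

We take the vertices of the tree to be the binary strings of length at most $n$, with $v0$ and $v1$ the children of $v$. The strings of length $t$ form level $t$, and those of length $n$ are the leaves. The automorphism group $W_n$ of this rooted tree is the $n$-fold iterated wreath product of groups of order $2$, and $\log_2|W_n|=2^n-1$. A \emph{word} is a reduced word in a free group, $|w|$ is its length, and $[x,y]=xyx^{-1}y^{-1}$. We write $P_n(w)$ for the probability that $w$ takes the value $1$ when its letters are replaced by independent uniform elements of $W_n$. The conjecture of \cite[Section 5]{GHSSV} is that every word $w$ of length $2^m$ satisfies
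\begin{equation}\label{conj}
P_n(w)\le P_n(a^{2^m}).
\end{equation}

The threshold for the right hand side is known. Answering a question of Tur\'an, Ab\'ert and Vir\'ag \cite{AV} proved that a uniform element of $W_n$ has order $2^{(\alpha+o(1))n}$ in probability, where $\alpha=0.7729\ldots$ solves $\alpha(1-\alpha)^{1/\alpha-1}=1/2$. The upper bound is due to P\'alfy and Szalay \cite{PS}.

Our main results are the following two theorems. For $n\le m$ the right hand side of \eqref{conj} is $1$, so the first theorem covers every $n$ for which \eqref{conj} could fail.

\begin{thm}\label{power}
For every sufficiently large $m$ there is a word $w_m$ in two letters, of length exactly $2^m$, with the following properties.
\begin{description}
\item[(a)] $P_n(w_m)>P_n(a^{2^m})$ for every $n>m$.
\item[(b)] If $n=\lfloor 2.04m\rfloor$ then $P_n(w_m)\to1$ as $m\to\infty$, whereas the expected proportion of leaves fixed by $a^{2^m}$ tends to $0$.
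\end{description}
\end{thm}

\begin{thm}\label{almost}
Let $\beta=163/333=0.4894\ldots$. For every $D>0$ there is a constant $C$ such that, for every $n\geq1$, some nontrivial word $w$ in two letters satisfies
$$|w|\le C\,2^{\beta n}\qquad\text{and}\qquad P_n(w)\ge 1-2^{-Dn}.$$
\end{thm}

Three different exponents arise here, and they can be explained as follows. Along a fixed line of descent in the tree, the logarithm of the length of the cycle of $a$ is a random walk with steps $0$ and $1$. The order of $a$ is determined by the fastest of all these walks, which gives $\alpha$. Commutators allow us to disregard a small proportion of the leaves, so that only a typical walk matters, and this gives $1/2$. To go below $1/2$ we attach many walks to each leaf, and build a word which can take advantage of the slowest one. We have not tried to optimise $\beta$.

Two of our tools are standard. Nested commutators are used to combine identities by Kozma and Thom \cite{KT}, and to solve picture-hanging puzzles in \cite{DDMMRP}. The bound we use on the support of a commutator is a classical fact about permutation groups.

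As in \cite{GHSSV}, the girth of the Cayley graph on a tuple of group elements means the length of the shortest nontrivial relation between them. For a fixed number $k$ of random elements of $W_n$, it is shown there that with high probability the girth lies between a constant multiple of $n$ and $(\log|W_n|)^{\alpha+o(1)}$. We know of no later improvement to the upper bound. Theorem \ref{almost}, applied to the first two generators, gives one.

\begin{thm}\label{girth}
Let $k\ge2$. With probability tending to $1$ as $n\to\infty$, the Cayley graph of $W_n$ on $k$ independent uniform elements has girth at most $(\log_2|W_n|)^{0.49}$.
\end{thm}

It is also conjectured in \cite{GHSSV} that the girth is $(\log|W_n|)^{\beta_k+o(1)}$ for some constant $\beta_k$. We do not prove that this exponent exists for $k\geq2$. If it does, then $\beta_k<1/2$ for $k\ge2$, in contrast with $\beta_1=\alpha$.

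A further consequence of \eqref{conj}, noted in \cite{GHSSV}, would have been that $a^{2^n}$ is a shortest law of $W_n$. Here a \emph{law} is a nontrivial word which takes the value $1$ under every substitution. Our counterexamples do not decide this deterministic statement, but we can prove its linear analogue. Write $\UT_N(\F_2)$ for the group of upper unitriangular $N\times N$ matrices over $\F_2$, and count both $x$ and $x^{-1}$ as occurrences of the letter $x$.

\begin{thm}\label{unitri}
Let $n\geq1$ and $2^{n-1}<N\le2^n$. In every law of $\UT_N(\F_2)$, on any number of letters, some letter occurs at least $2^n$ times. In particular $a^{2^n}$ is a shortest law of $\UT_N(\F_2)$.
\end{thm}

The group $W_n$ acts faithfully by affine maps on $\F_2^{2^{n-1}}$, so it embeds in $\UT_{2^{n-1}+1}(\F_2)$. Theorem \ref{unitri} shows that a law of $W_n$ shorter than $2^n$ cannot be inherited from this larger group. The classical argument with the Magnus expansion gives only that a law of $\UT_N(\F_2)$ has total length at least $N$. For related bounds on the lengths of words in the lower central series see Malestein and Putman \cite{MP} and Keren \cite{Keren}, and for Brunnian words see Gartside and Greenwood \cite{GG}.

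\section{Examples}\label{examples}

This section gives two examples of the kind of word we use. The first shows that \eqref{conj} already fails for a simple reason when $n=m+1$. Take $n=20$ and
$$w=[a^{2^{17}},b^{2^{17}}],$$
which has length $2^{19}$. By Lemma \ref{walk} below, the cycle of $a$ through a given leaf has length $2^X$ with $X\sim\Bin(20,\frac12)$. Hence $a^{2^{19}}\ne1$ with probability $2^{-20}$. The expected proportion of leaves moved by $a^{2^{17}}$ is $\pr(X\ge18)=211\cdot2^{-20}$, and this proportion is at least $1/4$ whenever it is not zero. Since $a$ and $b$ are independent,
$$1-P_{20}(w)\le(844\cdot2^{-20})^2<2^{-20}=1-P_{20}(a^{2^{19}}).$$
Both words are very likely to be satisfied here, so this calculation says nothing about the threshold or the girth.

The second example is the word on which Theorem \ref{almost} is based. For $K$ a power of $2$, define the balanced commutator $B_K$ by $B_1(y_0)=y_0$ and
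$$B_{2K}(y_0,\dots,y_{2K-1})=[B_K(y_0,\dots,y_{K-1}),\,B_K(y_K,\dots,y_{2K-1})].$$
By induction, $B_K$ is a nontrivial word in which each letter occurs $K$ times, and it becomes trivial if any one letter is set equal to $1$. For an integer $\kappa\ge1$, put
\begin{equation}\label{basic}
K=2^\kappa,\qquad q=2^{161\kappa},\qquad y_i=b^ia^qb^{-i},\qquad u_\kappa=B_K(y_0,\dots,y_{K-1}).
\end{equation}
These $y_i$ freely generate a free subgroup, so $u_\kappa$ is nontrivial. Its length satisfies
\begin{equation}\label{length}
|u_\kappa|\le K^2(q+2K)\le3\cdot2^{163\kappa}.
\end{equation}
We will see that it fixes almost all vertices at level $333\kappa$, although each $y_i$ moves almost all of them.

\section{Proofs of Theorems}

We begin with a lemma on the cycles of a random automorphism along a line of descent. Part (a) is a form of the Galton--Watson description of these cycles in \cite[Section 2]{AV}.

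Groups act on the right. An element $g\in W_n$ is specified by bits $g(u)\in\F_2$, one for each vertex $u$ which is not a leaf, through the rule
$$(u\epsilon)g=(ug)(\epsilon+g(u)).$$
It is uniform exactly when these bits are independent and uniform. Let $a$ and $b$ be independent uniform elements, and let $\cF_t$ be the $\sigma$-algebra generated by their bits at levels less than $t$. This determines their action on level $t$.

Fix a leaf, and let $v_t$ be its ancestor at level $t$. For a word $z$ in $a$ and $b$, let $O_t(z)$ be the cycle of $a$ which contains $v_tz$, and put
$$X_t(z)=\log_2|O_t(z)|.$$
Thus $za^{2^j}z^{-1}$ fixes $v_t$ if and only if $X_t(z)\le j$.

\begin{lem}\label{walk}
Let $0\le s\le t\le n$.
\begin{description}
\item[(a)] For every word $z$, conditional on $\cF_s$, the increment $X_t(z)-X_s(z)$ has the $\Bin(t-s,\frac12)$ distribution.
\item[(b)] On the event that $O_s(z_1),\dots,O_s(z_K)$ are distinct, the increments $X_t(z_i)-X_s(z_i)$ are conditionally independent given $\cF_s$.
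\item[(c)] If two given vertices at level $t$ have different ancestors at level $s$, then they lie in the same cycle of $a$ with probability at most $(3/4)^{t-s}$.
\end{description}
\end{lem}

\begin{proof}
For a cycle $O$ of $a$ at level $r<n$, let $\xi(O)\in\{0,1\}$ be the parity of $\sum_{u\in O}a(u)$. The children of the vertices of $O$ form one cycle of length $2|O|$ if $\xi(O)=1$, and two cycles of length $|O|$ if $\xi(O)=0$. Whichever child of $v_rz$ the vertex $v_{r+1}z$ may be, we therefore have
$$X_{r+1}(z)=X_r(z)+\xi(O_r(z)).$$
Given $\cF_r$, the variables $\xi(O)$ for different cycles $O$ are independent and uniform. Cycles lying over distinct cycles are distinct, so (a) and (b) follow.

For (c), suppose that $u\ne u'$ lie in the same cycle $O$ at level $r$, say $u'=ua^j$ with $0<j<|O|$. Let $\eta$ be the parity of $\sum_{0\le i<j}a(ua^i)$. Given $\cF_r$, the variables $\eta$ and $\xi(O)$ are independent and uniform. Two given children $u\epsilon$ and $u'\epsilon'$ lie in different cycles exactly when $\xi(O)=0$ and $\epsilon+\eta\ne\epsilon'$ in $\F_2$. This has probability $1/4$, and we apply it for $r=s,\dots,t-1$.
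\end{proof}

\subsection{Proof of Theorem \ref{unitri}}

Let $S$ be a finite alphabet in which each letter $s$ has a positive integer weight $\omega(s)$, and let $\hat\omega(s)$ be the least power of $2$ which is at least $\omega(s)$. The Magnus expansion $\mu$ sends $s$ to $1+Z_s$ in the ring of power series over $\F_2$ in noncommuting variables $Z_s$. Give $Z_s$ weight $\omega(s)$, and let $\deg w$ be the least weight of a monomial appearing in $\mu(w)-1$. Write $m_s$ for the number of occurrences of $s$ in $w$.

The next proof uses a form of Lazard elimination, with the new basis chosen so that we can keep track of the numbers $m_s$.

\begin{prop}\label{elim}
Let $w$ be a nontrivial word in which every letter of $S$ occurs. If $m_s\hat\omega(s)<2^n$ for all $s\in S$, then $\deg w\le2^{n-1}$.
\end{prop}

\begin{proof}
The hypothesis implies that all weights are at most $2^{n-1}$. We use induction, in the lexicographic order, on the vector whose $j$th entry is the number of letters of weight $j$, for $1\le j\le2^{n-1}$.

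Let $x$ be a letter of least weight. If its exponent sum in $w$ is odd, then $Z_x$ appears in $\mu(w)$ and we are done. Otherwise $w$ lies in the subgroup $H$ of words in which this exponent sum is even. The Schreier graph of $H$ has two vertices, joined by two $x$-edges, with a loop at each vertex for each other letter. As a spanning tree, choose an $x$-edge which the path of $w$ crosses at least as often as the other one. For some $\epsilon\in\{1,-1\}$, the resulting free basis of $H$ consists of $x^2$ and of $s$ and $x^\epsilon sx^{-\epsilon}$ for $s\ne x$. When $w$ is written in this basis, $x^2$ occurs at most $m_x/2$ times, and $s$ and $x^\epsilon sx^{-\epsilon}$ together occur at most $m_s$ times.

Call the last two elements $s_+$ and $s_-$, where $s_+$ occurs at least as often as $s_-$, and replace $s_-$ in the basis by $s'=s_-s_+^{-1}$. Substituting $s_-=s's_+$ expresses $w$ as a nontrivial word $w'$ in the new basis. We assign weights to the new letters as in the following table.
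$$\begin{array}{c|c|c|c}
\text{letter}&\text{occurrences in }w'&\text{lowest part of }\mu(\cdot)-1&\text{weight}\\ \hline
x^2&\le m_x/2&Z_x^2&2\omega(x)\\
s_+&\le m_s&Z_s&\omega(s)\\
s'&\le m_s/2&Z_xZ_s+Z_sZ_x&\omega(x)+\omega(s)
\end{array}$$
Discard the letters which do not occur in $w'$. Since $\omega(x)+\omega(s)\le2\omega(s)$, the word $w'$ satisfies the hypothesis. Its alphabet has no letters of weight less than $\omega(x)$, and fewer of weight $\omega(x)$ than before. By induction, $\deg w'\le2^{n-1}$.

It remains to check that $\deg w=\deg w'$. Order monomials of equal length lexicographically, with $Z_x$ the largest variable. The largest monomials of the polynomials in the third column are $Z_xZ_x$, $Z_s$ and $Z_xZ_s$, for $s\ne x$, and none of these is a prefix of another. Distinct ordered products of these polynomials therefore have distinct largest monomials, and so are linearly independent. Hence substituting them into the lowest weight part of $\mu(w')-1$ gives a nonzero homogeneous polynomial of the same weight. This is the lowest weight part of $\mu(w)-1$.
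\end{proof}

Now let $w$ be a nontrivial word in which every letter occurs fewer than $2^n$ times. Proposition \ref{elim}, with all weights equal to $1$, gives a monomial $Z_{s_1}\cdots Z_{s_d}$ in $\mu(w)-1$ with $1\le d\le2^{n-1}<N$. Send each letter $s$ to
$$I+\sum_{i:\,s_i=s}E_{i,i+1}\in\UT_N(\F_2),$$
where $E_{i,j}$ denotes a matrix unit. The $(1,d+1)$ entry of the value of $w$ is the coefficient of this monomial, so $w$ is not a law. On the other hand, $(I+Z)^{2^n}=I+Z^{2^n}=I$ for every strictly upper triangular $N\times N$ matrix $Z$, so $a^{2^n}$ is a law. \qed

\subsection{Proofs of Theorems \ref{power}, \ref{almost} and \ref{girth}}

Let $f_n(w)$ be the probability that a word $w$, evaluated at independent uniform elements of $W_n$, moves a given leaf. By invariance under conjugation, this does not depend on the leaf. Both $f_n(w)$ and $1-P_n(w)$ are nondecreasing in $n$, and
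\begin{equation}\label{union}
1-P_n(w)\le2^nf_n(w).
\end{equation}

We use two standard estimates for $Y\sim\Bin(t,\frac12)$. The first is Hoeffding's inequality, which says that for $d\geq0$ each of $\pr(Y\ge t/2+d)$ and $\pr(Y\le t/2-d)$ is at most $e^{-2d^2/t}$. The second is the entropy lower bound for a binomial coefficient: if $0\le x<1$ and $t(1-x)/2$ is an integer, then
\begin{equation}\label{lower}
\pr\Big(Y=\frac{t(1-x)}2\Big)\ge\frac{e^{-tJ(x)}}{t+1},\qquad
J(x)=\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)}\le\frac{x^2}{2(1-x^2)}.
\end{equation}

\begin{prop}\label{slow}
For all sufficiently large $\kappa$, the word $u_\kappa$ defined in \eqref{basic} satisfies $f_{333\kappa}(u_\kappa)\le e^{-\kappa/25}$.
\end{prop}

\begin{proof}
We follow the $K$ walks $X_t(b^i)$, for $0\le i<K$. Consider the following events.
\begin{description}
\item[$A_1$:] The cycles $O_{8\kappa}(b^i)$ are distinct.
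\item[$A_2$:] $X_{8\kappa}(b^i)\le5\kappa$ for at least $K/2$ values of $i$.
\item[$A_3$:] $X_{300\kappa}(b^i)\le141\kappa$ for some $i$.
\item[$A_4$:] $X_{300\kappa}(b^i)\le161\kappa$ for every $i$.
\end{description}

Apply Lemma \ref{walk}(a) with $b$ in the role of $a$. By Hoeffding's inequality, the cycle of $b$ through $v_{3\kappa}$ has length at least $K$, except with probability at most $e^{-\kappa/6}$. Condition on such a $b$. The vertices $v_{8\kappa}b^i$ are then determined and have distinct ancestors at level $3\kappa$, and $a$ is still uniform. Lemma \ref{walk}(c) gives
$$\pr(A_1^c)\le e^{-\kappa/6}+K^2(3/4)^{5\kappa}=e^{-\kappa/6}+(243/256)^\kappa.$$

For each $i$ we have $\pr(X_{8\kappa}(b^i)>5\kappa)\le e^{-\kappa/4}$. By Markov's inequality,
$$\pr(A_2^c)\le2e^{-\kappa/4}.$$

The events $A_1$ and $A_2$ belong to $\cF_{8\kappa}$. On $A_1$, the increments $X_{300\kappa}(b^i)-X_{8\kappa}(b^i)$ are conditionally independent $\Bin(292\kappa,\frac12)$ variables, by Lemma \ref{walk}(a) and (b). We use \eqref{lower} with $x=5/73$, for which $292J(x)\le3650/5304<0.69$. It shows that each increment equals $136\kappa$ with probability at least $e^{-0.69\kappa}/(292\kappa+1)$. Hence
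$$\pr(A_1\cap A_2\cap A_3^c)\le\exp\Big(-\frac{2^{\kappa-1}e^{-0.69\kappa}}{292\kappa+1}\Big).$$
Since $\ln2>0.69$, this is at most $e^{-\kappa}$ for large $\kappa$.

A union bound gives
$$\pr(A_4^c)\le K\exp\Big(-\frac{2(11\kappa)^2}{300\kappa}\Big)\le e^{-\kappa/10}.$$

Now condition on $\cF_{300\kappa}$, and suppose that $A_3$ and $A_4$ hold. Let $i$ be the least index with $X_{300\kappa}(b^i)\le141\kappa$. The letter $y_i$ occurs $K$ times in $B_K$, and deleting it makes $B_K$ trivial. In the free group we can therefore write
$$u_\kappa=\prod_{j=1}^Kp_jy_i^{\pm1}p_j^{-1}=\prod_{j=1}^Kz_ja^{\pm q}z_j^{-1},\qquad z_j=p_jb^i,$$
where $p_j$ is the part of $B_K$ before the $j$th occurrence of $y_i$, with the earlier occurrences of $y_i$ deleted. The words $z_j$ depend only on $i$ and $j$.

On $A_4$, all of $y_0,\dots,y_{K-1}$ fix $v_{300\kappa}$, and hence so does each $p_j$. It follows that
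$$X_{300\kappa}(z_j)=X_{300\kappa}(b^i)\le141\kappa\qquad(1\le j\le K).$$
If each of these $K$ walks increases by at most $20\kappa$ over the next $33\kappa$ levels, then every factor $z_ja^{\pm q}z_j^{-1}$ fixes $v_{333\kappa}$, and so does $u_\kappa$. By Lemma \ref{walk}(a) and a union bound, the conditional probability that this fails is at most
$$K\exp\Big(-\frac{2(3.5\kappa)^2}{33\kappa}\Big)=\big(2e^{-49/66}\big)^\kappa\le e^{-0.049\kappa}.$$
As $243/256<e^{-0.05}$, adding the five bounds gives $f_{333\kappa}(u_\kappa)=O(e^{-0.049\kappa})$, which proves the result.
\end{proof}

The bound in Proposition \ref{slow} is too weak to be used in \eqref{union}. We strengthen it by taking commutators of independent copies.

\begin{prop}\label{amplify}
Let $u$ be a nontrivial word in two letters, let $R$ be a power of $2$, and let
$$U=B_R\big(u(a_1,b_1),\dots,u(a_R,b_R)\big),$$
where the $2R$ letters are distinct. Then $U$ is nontrivial, $|U|\le R^2|u|$, and $3f_n(U)\le(3f_n(u))^R$.
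\end{prop}

\begin{proof}
The first two statements follow from the properties of $B_R$. For the third, let $g$ and $h$ be permutations, and let $T$ be the set of points moved by both. Suppose that $v\notin T\cup Tg^{-1}\cup Th^{-1}$. One of $g$ and $h$ fixes $v$, say $h$. Either $vg=v$, or $vg$ is moved by $g$ and is not in $T$. In both cases $h$ fixes $vg$, so $vgh=vg=vhg$. Thus $[g,h]$ moves at most $3|T|$ points.

If $u'$ and $u''$ are words in disjoint sets of letters, their values are independent. Taking expectations gives $f_n([u',u''])\le3f_n(u')f_n(u'')$, and the result follows by induction on $\log_2R$.
\end{proof}

To return to two letters we need a way of combining words. The following lemma is a crude version of \cite[Lemma 2.2]{KT}.

\begin{lem}\label{combine}
Let $w_1,\dots,w_j$ be nontrivial words of length at most $L$ in a free group of rank at least $2$. There is a nontrivial word of length at most $8^jL$ which lies in the normal closure of each $w_i$.
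\end{lem}

\begin{proof}
Let $x$ and $y$ be nontrivial, and let $s,s'$ be distinct letters. The centraliser of $x$ is a maximal cyclic subgroup, and so is malnormal. If it contained $y$, $sys^{-1}$ and $s'ys'^{-1}$, it would contain both $s$ and $s'$, which is impossible. Hence $[x,zyz^{-1}]\ne1$ for some $z\in\{1,s,s'\}$. This word lies in the normal closures of both $x$ and $y$, and has length at most $8\max(|x|,|y|)$. Now use induction on $j$.
\end{proof}

\begin{prop}\label{two}
For every $r\geq1$ there is a constant $C_r$ with the following property. For every nontrivial word $U$ in $r$ letters there is a nontrivial word $w$ in two letters such that $|w|\le C_r|U|$ and, for all $n$,
$$1-P_n(w)\le2^{n+1}\big(1-P_n(U)\big).$$
\end{prop}

\begin{proof}
We first construct $w$. Let $F$ be the free group on two letters. Let $\cH$ be the finite set of subgroups $H\le F$ of index $2^r$ whose normal core has index a power of $2$. Take $H\in\cH$, with core $M$. By Schreier's formula, $H$ is free of rank $d=2^r+1$, so $V=H/H^2[H,H]$ is a vector space of dimension $d$ over $\F_2$. The group $F/M$ is a $2$-subgroup of the symmetric group of degree $2^r$, so
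$$|H:M|\le2^{2^r-1-r}.$$
The image of $M$ in $V$ therefore has dimension at least $r+2$. Choose, independently of $U$, elements $h_1,\dots,h_r\in M$ whose images in $V$ are linearly independent. They generate a free group of rank exactly $r$, and so form a basis of it. Hence
$$U_H=U(h_1,\dots,h_r)$$
is a nontrivial element of $M$.

For each core $M$ which arises, apply Lemma \ref{combine} inside the free group $M$, with a fixed basis. This gives a nontrivial $w_M\in M$ which lies in the normal closure in $M$ of $U_H$, for every $H\in\cH$ with core $M$. Then apply Lemma \ref{combine} in $F$ to all the words $w_M$ together with $a^{2^r}$, and call the result $w$. All the bases and the elements $h_i$ depend only on $r$, so $|w|\le C_r|U|$.

Now let $F$ act on the tree through the random pair $a,b$. For a vertex $v$ at level $t$ and $g\in W_n$, define the section $g|_v\in W_{n-t}$ by $(vx)g=(vg)(x\,g|_v)$. Condition on $\cF_t$, and suppose that the stabiliser of $v$ in $F$ is a subgroup $H\in\cH$. Taking sections at $v$ gives a homomorphism $\pi_v\colon H\to W_{n-t}$.

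As in \cite[Section 3]{AV}, this homomorphism is uniformly distributed on $\Hom(H,W_{n-t})$. Indeed, the sections of $a$ and $b$ at the vertices in the orbit of $v$ are independent and uniform, and they label the edges of the Schreier graph of $H$. Choose a spanning tree. Each element of the corresponding basis of $H$ is sent to the label of its own non-tree edge, multiplied on either side by labels of tree edges and their inverses. These images are independent and uniform.

We claim that $\pi_v(h_1),\dots,\pi_v(h_r)$ are also independent and uniform. Extend the list to $h_1,\dots,h_d\in H$, with images forming a basis of $V$. Suppose that two homomorphisms $\phi,\psi\colon H\to W_{n-t}$ agree on these elements. By the Burnside basis theorem, the finite $2$-group $\{(\phi(h),\psi(h)):h\in H\}$ is generated by the images of $h_1,\dots,h_d$, so $\phi=\psi$. Evaluation at $h_1,\dots,h_d$ is thus an injection from $\Hom(H,W_{n-t})$ to $W_{n-t}^d$. The two sets have the same size, so it is a bijection, and the claim follows.

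The conditional probability that $\pi_v(U_H)\ne1$ is therefore $1-P_{n-t}(U)\le1-P_n(U)$. There are fewer than $2^{n+1}$ vertices. So, except with probability at most $2^{n+1}(1-P_n(U))$, we have $\pi_v(U_H)=1$ at every vertex $v$ whose stabiliser $H$ belongs to $\cH$. We show that in this case $w$ fixes every leaf $x$.

If the $F$-orbit of $x$ has fewer than $2^r$ elements, then $a^{2^r}$ acts trivially on it, and hence so does $w$. Otherwise some ancestor of $x$ has an orbit $\Omega$ of size exactly $2^r$, because orbit sizes are multiplied by $1$ or $2$ from one level to the next. Let $M$ be the kernel of the action of $F$ on $\Omega$. The stabiliser $H$ of any $v\in\Omega$ belongs to $\cH$ and has core $M$. The restriction of $\pi_v$ to $M$ kills $U_H$, so it kills $w_M$. Thus $w_M$ fixes every descendant of every vertex of $\Omega$. These descendants form an $F$-invariant set containing $x$, and $w$ lies in the normal closure of $w_M$, so $w$ fixes $x$.
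\end{proof}

For Theorem \ref{power} we also need an upper bound for the power word which holds for all $n$.

\begin{prop}\label{tail}
Let $\lambda=4.1$. There is a constant $\theta>1$ such that, for all $n,m\ge0$,
$$P_n(a^{2^m})\le \theta^{\,1-2^n/\lambda^m}.$$
\end{prop}

\begin{proof}
The function $\theta+\theta^{1-\lambda/2}$ equals $2$ at $\theta=1$ and has negative derivative there. Choose $\theta\in(1,2]$ at which it is at most $2$. Write $p(n,m)=P_n(a^{2^m})$ and $x=2^n/\lambda^m$. The bound is trivial if $x\le1$, and it holds for $m=0$ because $p(n,0)=2^{1-2^n}$.

In the remaining cases $n,m\ge1$ and $x>1$, and we use induction on $n$. The sections $a_0,a_1$ of $a$ at the two children of the root are independent and uniform. If $a$ exchanges these children, then the sections of $a^2$ are $a_0a_1$ and $a_1a_0$, which are uniform and conjugate to each other. Hence
\begin{align*}
p(n,m)&=\tfrac12p(n-1,m)^2+\tfrac12p(n-1,m-1)\\
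&\le\tfrac12\theta^{2-x}+\tfrac12\theta^{1-\lambda x/2}
=\tfrac12\theta^{1-x}\big(\theta+\theta^{(1-\lambda/2)x}\big)\le \theta^{1-x}.\qedhere
\end{align*}
\end{proof}

The three remaining theorems now follow from these propositions.

\begin{proof}[Proof of Theorem \ref{almost}]
Let $\kappa=\lceil n/333\rceil$. For large $n$, Proposition \ref{slow} gives
$$3f_n(u_\kappa)\le3e^{-\kappa/25}\le e^{-n/10^4}.$$
Fix a power of $2$, $R$, with $R\ge10^4(D+3)$. Apply Proposition \ref{amplify} to $u_\kappa$, and then Proposition \ref{two} with $r=2R$. By \eqref{union}, the resulting nontrivial word $w$ in two letters satisfies
$$1-P_n(w)\le2^{2n+1}e^{-Rn/10^4}\le2^{-Dn}.$$
By \eqref{length}, its length is at most $3C_{2R}R^2\,2^{163\kappa}\le C2^{\beta n}$, where $C$ depends only on $D$. For the finitely many remaining $n$ we take $w=a^{2^n}$ and increase $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{girth}]
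With probability at least $1-2^{-n}$, the first two generators satisfy the word given by Theorem \ref{almost} with $D=1$. Its length is at most $C2^{\beta n}$, which is less than $(2^n-1)^{0.49}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Let $N=\lfloor2.04m\rfloor$, and let $w$ be the word given by Theorem \ref{almost} for $W_N$, with $D=2$. Let $w'$ be a cyclically reduced conjugate of $w^2$. It is nontrivial and has even length. Since $2.04\beta<1$, this length is at most $2^m$ for large $m$. For at least one $s\in\{a^{\pm1},b^{\pm1}\}$ there is no cancellation in $sw's^{-1}$, so we can choose $j\geq0$ such that $w_m=s^jw's^{-j}$ has length exactly $2^m$. We have
$$P_N(w_m)\ge P_N(w)\ge1-4^{-N}.$$
By Lemma \ref{walk}(a), the expected proportion of vertices at level $N$ fixed by $a^{2^m}$ is $\pr(\Bin(N,\frac12)\le m)$, which tends to $0$. This proves (b).

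For (a), suppose first that $m<n\le N$. By Lemma \ref{walk}(a), the element $a$ has a cycle of length $2^n$ with probability $2^{-n}$. Therefore
$$1-P_n(w_m)\le4^{-N}<2^{-n}\le1-P_n(a^{2^m}).$$

Now suppose that $n=N+t$ with $t>0$. With probability $4^{1-2^t}$, both $a$ and $b$ act trivially on level $t$. Given this, their sections at the $2^t$ vertices of that level are independent uniform pairs in $W_N$. Hence
$$P_n(w_m)\ge4^{1-2^t}P_N(w_m)^{2^t}\ge8^{-2^t}.$$
Put $x_m=2^N/\lambda^m$. Since $2^{2.04}>4.1=\lambda$, we have $x_m\to\infty$, and so $\theta^{1-x_m}<1/8$ for all large $m$. For such $m$, and for every $t$, Proposition \ref{tail} gives
$$P_n(a^{2^m})\le \theta^{1-2^tx_m}\le\big(\theta^{1-x_m}\big)^{2^t}<8^{-2^t}\le P_n(w_m),$$
which completes the proof of (a).
\end{proof}

\end{document}
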